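\documentclass{amsart}

\usepackage{amssymb,amsmath,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Maxi}{\mathrm{Max}_{\infty}}
\newcommand{\cq}{\mathrm{CQ}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The centre-quotient property]{An elementary approach to the centre-quotient property for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$C^*$-algebra, centre-quotient property, weak centrality, CQ-element}

\subjclass[2020]{Primary 46L05}


\begin{abstract}
We give short proofs of the main results of Archbold and Gogi\'c on the centre-quotient property of an arbitrary $C^*$-algebra $A$. These are the equivalence with weak centrality, the formula for the largest weakly central ideal $J_{wc}(A)$, the lifting criterion for central elements, the description of the set $\cq(A)$ of CQ-elements, and the fact that $\cq(A)$ is closed under sums, products or limits only when $A/J_{wc}(A)$ is abelian. The main tools are the GNS construction and the classical Stone--Weierstrass theorem. We need neither the Dauns--Hofmann theorem, nor a reduction to the unital case, nor the lifting of nilpotent elements.
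\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra, $Z(A)$ its centre and $I$ a closed two-sided ideal. We call $a\in A$ \emph{central modulo $I$} if $a+I\in Z(A/I)$. Such a coset need not contain a central element of $A$. If the implication
\begin{equation}\label{eq:cq}
a+I\in Z(A/I)\quad\Longrightarrow\quad a\in Z(A)+I
\end{equation}
holds for every $I$, then $a$ is a \emph{CQ-element}. These elements form a set $\cq(A)$, and $A$ has the \emph{centre-quotient property}, or \emph{CQ-property}, when $\cq(A)=A$.

\smallskip

The unital algebras with this property were determined in \cite{Vest}.

\begin{theorem}[Vesterstr\o m]\label{VT}
A unital $C^*$-algebra has the CQ-property precisely when distinct maximal ideals have distinct intersections with its centre.
\end{theorem}

The latter condition is the weak centrality of Misonou and Nakamura \cite{MN,Mis}. Archbold and Gogi\'c \cite{AG} extended it to arbitrary $C^*$-algebras as follows. Let $\Max(A)$ be the set of modular maximal ideals of $A$, and let $T_A$ consist of those $M\in\Max(A)$ which either contain $Z(A)$ or have the same intersection with $Z(A)$ as some other member of $\Max(A)$. Then $A$ is \emph{weakly central} if $T_A=\emptyset$. Write $\ker T_A$ for the intersection of the ideals in $T_A$, with $\ker\emptyset=A$. The main results of \cite{AG} (Theorems 4.8, 3.22, 3.16 and 4.12 there) can be gathered into one statement.

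\begin{theorem}[Archbold--Gogi\'c]\label{main}
For every $C^*$-algebra $A$ the following hold.
\begin{itemize}
\item[(a)] An element $a\in A$ lies outside $\cq(A)$ if and only if either
\begin{itemize}
\item[(1)] $a+M$ is a non-zero scalar for some $M\in\Max(A)$ containing $Z(A)$, or
\item[(2)] $a+M$ and $a+N$ are different scalars for some $M,N\in\Max(A)$ with $M\cap Z(A)=N\cap Z(A)\neq Z(A)$.
\end{itemize}
\item[(b)] The ideal $J_{wc}(A):=\ker T_A$ is weakly central and contains every weakly central ideal of $A$.
\item[(c)] $A$ has the CQ-property if and only if it is weakly central, and if and only if it satisfies any one of conditions {\rm (iii)--(v)} of Theorem \ref{thm:char} below.
\item[(d)] If $A/J_{wc}(A)$ is abelian, then $\cq(A)$ is the $C^*$-algebra $Z(A)+J_{wc}(A)$. If not, then $\cq(A)$ is closed under none of addition, multiplication and norm limits.
\end{itemize}
\end{theorem}

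In \cite{AG}, part (c) is deduced from Theorem \ref{VT} by passing to the unitization, and (b) is obtained from a compactness argument in $\Max(A)$. Part (a) rests on a lifting theorem for unital algebras \cite[Theorem~4.7]{AG}, whose proof combines the complete regularization of $\Prim(A)$ with the theorems of Tietze and Dauns--Hofmann. Part (d) uses the existence of square-zero elements in non-abelian $C^*$-algebras, their lifting from quotients \cite{AP}, and the lower semi-continuity of norm functions on $\Prim(A)$. The later papers \cite{AGR}, on local forms of the Dixmier property, and \cite{TVW}, on $C(X)$-algebras, quote these results from \cite{AG}, and we know of no other proof of Theorem \ref{main}.

\smallskip

In this paper we prove Theorem \ref{main}, together with the lifting theorem, without these tools. There are two simplifications. Firstly, the lifting problem asks whether an element of the abelian algebra $Z(A/I)$ belongs to a given $C^*$-subalgebra, and the Stone--Weierstrass theorem decides this. If $A$ itself is counted as an extra point of $\Max(A)$, the unital and non-unital cases are treated together, and so are conditions (1) and (2). Secondly, for (d) we work with an arbitrary non-normal element instead of a nilpotent one. Every lift of a non-normal element is non-normal, so there is no relation to lift.

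Several ingredients are not new. The idea of comparing the character spaces of the two centres goes back to Vesterstr\o m \cite{Vest}, and it is classical that characters of the centre come from maximal ideals. It was already observed in \cite[Remark~4.9]{AG} that (a) yields both the first equivalence in (c) and the weak centrality of $\ker T_A$, and we adopt that order of deduction. The use of a self-adjoint factor in Lemma \ref{lem:normal} is adapted from the proof of \cite[Theorem~4.12]{AG}.

\smallskip

Section \ref{S2} fixes notation and lists the textbook facts that we use. In Section \ref{S3} we prove the lifting theorem for arbitrary $C^*$-algebras (Theorem \ref{thm:lift}) and deduce parts (a), (b) and (c) (Theorems \ref{thm:elements}, \ref{thm:ideal} and \ref{thm:char}). Part (d) is proved in Section \ref{S4} (Theorem \ref{thm:closed}).

\section{Preliminaries}\label{S2}

In what follows $A$ is a $C^*$-algebra, possibly without an identity, and ideals are closed and two-sided. We write $[x,y]=xy-yx$, and $A^\sharp$ stands for $A$ if $A$ is unital and for its unitization otherwise. An ideal $I$ is \emph{modular} when $A/I$ is unital. Thus $M\in\Max(A)$ means that $A/M$ is non-zero, simple and unital, in which case $Z(A/M)=\C1$.

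We use the following standard facts (see e.g.\ \cite{Dix}). A $*$-homomorphism between $C^*$-algebras has closed range, so the sum of a $C^*$-subalgebra and an ideal is a $C^*$-subalgebra. A state on a $C^*$-subalgebra extends to a state on the whole algebra. Every ideal is the intersection of the primitive ideals containing it. By Schur's lemma, for $P\in\Prim(A)$ the centre of $A/P$ is $\C1$ if $P$ is modular and $\{0\}$ otherwise. Finally, if $J$ is an ideal of $A$, then the ideals of $J$ are ideals of $A$, and $Z(J)=J\cap Z(A)$.

\begin{remark}\label{rem:ideal}
Let $I$ and $J$ be ideals of $A$. Applying the last fact to the ideal $(J+I)/I\cong J/(I\cap J)$ of $A/I$, we see that $a\in J$ is central modulo $I$ in $A$ if and only if it is central modulo $I\cap J$ in $J$.
\end{remark}

We need the Stone--Weierstrass theorem in the following form.

\begin{theorem}[Stone--Weierstrass]\label{SW}
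Let $D$ be a $C^*$-subalgebra of an abelian $C^*$-algebra $C$, and let $X$ be the set of all $*$-homomorphisms $C\to\C$, including $0$. If $c\in C$ satisfies $\chi(c)=\psi(c)$ whenever $\chi,\psi\in X$ agree on $D$, then $c\in D$.
\end{theorem}

To obtain this from the usual statement, note that restriction to $D$ is a continuous surjection of $X$ onto $Y:=\{\chi|_D:\,\chi\in X\}$. Both spaces are compact Hausdorff in the weak$^*$-topology, so this is a quotient map. Hence $c$ defines a continuous function on $Y$ which vanishes at $0$. As $D$ separates the points of $Y$, every such function comes from $D$.

\begin{definition}\label{def:max}
Set $\Maxi(A):=\Max(A)\cup\{A\}$, and for $M,N\in\Maxi(A)$ write
$$M\approx N\qquad\mbox{if}\qquad M\cap Z(A)=N\cap Z(A).$$
If $a\in A$ is central modulo $M\in\Max(A)$, let $a(M)$ be the scalar with $a+M=a(M)1$. Every $a\in A$ is central modulo $A$, and we put $a(A):=0$.
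\end{definition}

For $M\in\Maxi(A)$, the map $z\mapsto z(M)$ is a homomorphism $Z(A)\to\C$ with kernel $M\cap Z(A)$. Such a homomorphism is determined by its kernel, so
\begin{equation}\label{eq:approx}
M\approx N\quad\Longleftrightarrow\quad z(M)=z(N)\ \mbox{ for all } z\in Z(A).
\end{equation}
Also, $M\approx A$ just says that $Z(A)\subseteq M$. Therefore
\begin{equation}\label{eq:T}
T_A=\{M\in\Max(A):\, M\approx N \mbox{ for some } N\in\Maxi(A)\setminus\{M\}\}.
\end{equation}

\section{Central lifting and characterisations of the CQ-property}\label{S3}

We start with the lifting problem for a single element and a single ideal.

\begin{theorem}\label{thm:lift}
Let $I$ be an ideal of a $C^*$-algebra $A$ and let $a\in A$ be central modulo $I$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $a\in Z(A)+I$.
\item[(ii)] $a(M)=a(N)$ whenever $M,N\in\Maxi(A)$ contain $I$ and $M\approx N$.
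\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii). If $z\in Z(A)$ and $a-z\in I$, then $a(M)=z(M)=z(N)=a(N)$ by \eqref{eq:approx}.

\smallskip

(ii) $\Longrightarrow$ (i). Let $q:A\to A/I$ be the quotient map. We claim that for each $*$-homomorphism $\chi:Z(A/I)\to\C$ there is $M_\chi\in\Maxi(A)$ containing $I$ such that
\begin{equation}\label{eq:chi}
\chi(q(b))=b(M_\chi)\qquad\mbox{for all $b\in A$ that are central modulo $I$.}
\end{equation}
If $\chi=0$, take $M_\chi=A$. Otherwise extend $\chi$ to a state on $A/I$, with GNS representation $\pi$ and cyclic unit vector $\xi$. For $c\in Z(A/I)$ we have
$$\|\pi(c)\xi-\chi(c)\xi\|^2=\chi(c^*c)-|\chi(c)|^2=0.$$
As $c$ is central and $\xi$ is cyclic, $\pi(c)=\chi(c)1$. In particular, the $C^*$-algebra $\pi(A/I)$ contains $1$, and so has a maximal ideal. The inverse image of this ideal under $\pi\circ q$ is the required $M_\chi$.

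Now suppose that two $*$-homomorphisms $\chi,\psi:Z(A/I)\to\C$ agree on the $C^*$-subalgebra $q(Z(A))$. Then $M_\chi\approx M_\psi$ by \eqref{eq:chi} and \eqref{eq:approx}, so (ii) gives
$$\chi(q(a))=a(M_\chi)=a(M_\psi)=\psi(q(a)).$$
By Theorem \ref{SW}, $q(a)\in q(Z(A))$.
\end{proof}

\begin{remark}
Suppose that $A$ is unital, so that no maximal ideal $M$ satisfies $M\approx A$. For each primitive ideal $P\supseteq I$ we have $a+P=\lambda_P1$ for a scalar $\lambda_P$. Any maximal ideal $M\supseteq P$ satisfies $a(M)=\lambda_P$, and also $M\cap Z(A)=P\cap Z(A)$ because central elements are scalars modulo $P$. Since maximal ideals are primitive, (ii) says that $\lambda_P$ depends only on $P\cap Z(A)$. This is the form in which the criterion appears in \cite[Theorem~4.7]{AG}.
\end{remark}

Letting the ideal vary, we obtain Theorem \ref{main} (a).

\begin{theorem}\label{thm:elements}
For an element $a$ of a $C^*$-algebra $A$ the following are equivalent:
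\begin{itemize}
\item[(i)] $a\notin\cq(A)$.
\item[(ii)] There are $M\approx N$ in $\Maxi(A)$ such that $a$ is central modulo both and $a(M)\neq a(N)$.
\item[(iii)] $a$ satisfies {\rm (1)} or {\rm (2)} of Theorem \ref{main} {\rm (a)}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii). Apply Theorem \ref{thm:lift} to an ideal $I$ for which \eqref{eq:cq} fails.

(ii) $\Longrightarrow$ (i). Every commutator $[a,x]$ lies in $I:=M\cap N$, so $a$ is central modulo $I$. By Theorem \ref{thm:lift}, $a\notin Z(A)+I$.

(ii) $\Longleftrightarrow$ (iii). Condition (2) is (ii) for a pair with $Z(A)\nsubseteq M,N$. If instead the pair in (ii) has $Z(A)\subseteq M,N$, then one of $a(M)$, $a(N)$ is non-zero, which gives (1). Conversely, (1) gives (ii) with $N=A$.
\end{proof}

Only the next two consequences will be needed from now on.

\begin{corollary}\label{cor:test}
Let $A$ be a $C^*$-algebra.
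\begin{itemize}
\item[(a)] If $a\in A\setminus\cq(A)$, then $a+M$ is a non-zero scalar for some $M\in T_A$.
\item[(b)] Every ideal $J\nsubseteq\ker T_A$ contains a self-adjoint element $e$ such that neither $e$ nor $e^2$ belongs to $\cq(A)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) In Theorem \ref{thm:elements} (ii) we may assume that $a(M)\neq0$. Then $M\neq A$ and $M\neq N$, so $M\in T_A$ by \eqref{eq:T}.

(b) Choose $M\in T_A$ with $J\nsubseteq M$, and $N\in\Maxi(A)\setminus\{M\}$ with $M\approx N$. As $N$ is maximal or equal to $A$, also $N\nsubseteq M$. Hence $J$ and $N$ both map onto the simple unital algebra $A/M$, and so does $J\cap N\supseteq JN$. Lifting the identity and taking the real part, we get a self-adjoint $e\in J\cap N$ with $e+M=1$. Both $e$ and $e^2$ take the value $1$ at $M$ and $0$ at $N$, so Theorem \ref{thm:elements} applies.
\end{proof}

The equivalence of (i) and (iv) in the next result is Theorem \ref{main} (b).

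\begin{theorem}\label{thm:ideal}
For an ideal $J$ of a $C^*$-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $J\subseteq\ker T_A$.
\item[(ii)] $J\subseteq\cq(A)$.
\item[(iii)] $J$ has the CQ-property.
\item[(iv)] $J$ is weakly central.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longleftrightarrow$ (ii). The two implications follow from the two parts of Corollary \ref{cor:test}.

(ii) $\Longrightarrow$ (iii). We argue as in \cite[Proposition~3.2]{AG}. Let $I$ be an ideal of $J$ and let $a\in J$ be central modulo $I$ in $J$. By Remark \ref{rem:ideal} and (ii), $a=z+b$ with $z\in Z(A)$ and $b\in I$. Then $z=a-b\in J\cap Z(A)=Z(J)$.

(iii) $\Longrightarrow$ (ii). If $a\in J$ is central modulo an ideal $I$ of $A$, then Remark \ref{rem:ideal} and (iii) give $a\in Z(J)+(I\cap J)\subseteq Z(A)+I$.

(iii) $\Longleftrightarrow$ (iv). Apply the equivalence of (i) and (iii) to $J$ as an ideal of itself. It shows that $J$ has the CQ-property exactly when $\ker T_J=J$, that is, when $T_J=\emptyset$.
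\end{proof}

To state Theorem \ref{main} (c) in full, we recall some notation from \cite{AG}. Let $S_A$ be the set of non-modular primitive ideals of $A$, let $J_A:=\ker S_A$, and let $K_A$ be the ideal generated by $Z(A)$. A $C^*$-algebra is \emph{quasi-central} when its centre lies in none of its primitive ideals.

\begin{theorem}\label{thm:char}
The following properties of a $C^*$-algebra $A$ are equivalent:
\begin{itemize}
\item[(i)] $A$ has the CQ-property.
\item[(ii)] $A$ is weakly central.
\item[(iii)] $S_A$ is closed in the Jacobson topology, $J_A=K_A$, and this ideal is quasi-central and weakly central.
\item[(iv)] Some weakly central ideal $J$ of $A$ lies in no modular primitive ideal of $A$.
\item[(v)] For some ideal $J$ of $A$, the map $Z(A)\to Z(A/J)$ is onto and both $J$ and $A/J$ have the CQ-property.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longleftrightarrow$ (ii). Take $J=A$ in Theorem \ref{thm:ideal}.

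\smallskip

(i) $\Longrightarrow$ (iii). A primitive ideal $P$ is non-modular if and only if $Z(A/P)=\{0\}$. By (i), this means that $Z(A)\subseteq P$. So $S_A$ is the hull of $K_A$, whence $S_A$ is closed and $J_A=K_A$. Since $K_A\subseteq A=\cq(A)$, Theorem \ref{thm:ideal} shows that $K_A$ is weakly central. A primitive ideal of $K_A$ is an ideal of $A$ strictly smaller than $K_A$, so it cannot contain $Z(A)=Z(K_A)$.

\smallskip

(iii) $\Longrightarrow$ (iv). As $S_A$ is closed, every primitive ideal containing $J:=J_A$ is in $S_A$.

\smallskip

(iv) $\Longrightarrow$ (v). By Theorem \ref{thm:ideal}, $J$ has the CQ-property. Let $a$ be central modulo an ideal $I\supseteq J$. Every primitive ideal $P\supseteq I$ has $Z(A/P)=\{0\}$ and so contains $a$. Thus $a\in I$. This shows that all quotients of $A/J$ have zero centre, which gives the other two assertions.

\smallskip

(v) $\Longrightarrow$ (i). Let $a$ be central modulo an ideal $I$. Both of the maps
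$$Z(A)\to Z(A/J)\to Z(A/(I+J))$$
are onto, so $a=z+b+c$ with $z\in Z(A)$, $b\in I$ and $c\in J$. The element $c=a-z-b$ is central modulo $I$, and it belongs to $\cq(A)$ by Theorem \ref{thm:ideal}. Hence $c\in Z(A)+I$, and so $a\in Z(A)+I$.
\end{proof}

\section{Sums, products and limits of CQ-elements}\label{S4}

It remains to prove Theorem \ref{main} (d), which we restate as in \cite[Theorem~4.12]{AG}.

\begin{theorem}\label{thm:closed}
The following properties of a $C^*$-algebra $A$ are equivalent:
\begin{itemize}
\item[(i)] $A/J_{wc}(A)$ is abelian.
\item[(ii)] $\cq(A)=Z(A)+J_{wc}(A)$.
\item[(iii)] Sums of CQ-elements are CQ-elements.
\item[(iv)] Products of CQ-elements are CQ-elements.
\item[(v)] Norm limits of CQ-elements are CQ-elements.
\end{itemize}
\end{theorem}

For the proof we need a supply of CQ-elements. Given $y\in A^\sharp$, the commutator $[y,y^*]$ lies in $A$, and we let $L_y$ be the ideal that it generates. Thus $L_y$ is the smallest ideal $I$ of $A$ for which $y+I$ is normal in $A^\sharp/I$.

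\begin{lemma}\label{lem:normal}
If $y\in A^\sharp$ and $e\in L_y$ is self-adjoint, then $ey$ and $ye$ belong to $\cq(A)$.
\end{lemma}

\begin{proof}
Suppose that $ey\notin\cq(A)$. By Corollary \ref{cor:test} (a), there are $M\in\Max(A)$ and $\lambda\neq0$ such that $q(e)q(y)=\lambda1$, where $q:A^\sharp\to A/M$ is the unital extension of the quotient map. Being self-adjoint and right invertible, $q(e)$ is invertible. Therefore $q(y)=\lambda q(e)^{-1}$ is normal. But then $e\in L_y\subseteq M$, so $q(e)=0$; a contradiction. The argument for $ye$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
(i) $\Longrightarrow$ (ii). Taking $I=J_{wc}(A)$ in \eqref{eq:cq} gives $\cq(A)\subseteq Z(A)+J_{wc}(A)$. For the reverse inclusion, $J_{wc}(A)\subseteq\cq(A)$ by Theorem \ref{thm:ideal}, and adding a central element to $a$ changes neither side of \eqref{eq:cq}.

\smallskip

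(ii) $\Longrightarrow$ (iii), (iv) and (v). The set $Z(A)+J_{wc}(A)$ is a $C^*$-subalgebra.

\smallskip

(iii), (iv) or (v) $\Longrightarrow$ (i). Suppose that (i) fails. Choose self-adjoint $h,k\in A$ with $[h,k]\notin J_{wc}(A)$, scaled so that $x:=h+ik$ has norm less than $1$. Then $1+x$ is invertible in $A^\sharp$. Since $[x,x^*]=-2i[h,k]$, we have $L_x\nsubseteq J_{wc}(A)$. Corollary \ref{cor:test} (b) therefore provides a self-adjoint $e\in L_x$ with $e,e^2\notin\cq(A)$.

Let $y$ be any of the elements
$$-x,\qquad (1+x)^{-1},\qquad 1+\tfrac1n x\quad(n=1,2,\ldots).$$
In every quotient of $A^\sharp$, the image of $y$ is normal exactly when that of $x$ is. So $L_y=L_x$, and $ey,ye\in\cq(A)$ by Lemma \ref{lem:normal}. The identities
$$e(1+x)+e(-x)=e,\qquad e(1+x)\cdot(1+x)^{-1}e=e^2,\qquad \lim_{n\to\infty}e\left(1+\tfrac1n x\right)=e$$
now show, in turn, that (iii), (iv) and (v) all fail.
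\end{proof}

\end{document}
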